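\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathcal D}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Hom}{Hom}

\title{Reconstruction of abelian and orderable locally polycyclic groups\\
from their group fields in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k(G)$ be the division ring of fractions of a group algebra $k[G]$. Lin and Wang proved that in characteristic zero $k(G)$ determines $G$ among torsion-free abelian groups, and then among torsion-free hypercentral groups. They left the abelian problem open in positive characteristic. We solve it over every field, in a stronger form: any two groups of monomials of the same field have a common complement in its multiplicative group. We then prove, again over every field, that if $G$ is torsion-free and locally polycyclic, $H$ is any bi-orderable group, and $k(G)\cong k(H)$ over $k$, then $G\cong H$. In particular, reconstruction holds for all torsion-free locally nilpotent groups and for all bi-orderable polycyclic groups.
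\end{abstract}

\section{Introduction}

Throughout, $k$ is a field, orders on groups are total and two-sided invariant, and $Z(G)$ is the centre of $G$. If $k[G]$ is an Ore domain, $k(G)$ denotes its division ring of fractions. This applies to every torsion-free elementary amenable group \cite{KLM,Tam}, hence to every torsion-free locally soluble group. If $H$ is an ordered group, the formal series on $H$ with well-ordered support form the Malcev--Neumann division ring $k((H))$ \cite{Neu}, and $k(H)$ denotes the division subring generated by $k[H]$. The two definitions agree when both apply.

\subsection*{Previous results}

Farkas, Schofield, Snider and Stafford \cite{FSSS} proved that finitely generated torsion-free nilpotent groups are determined by their division rings, and that this fails for torsion-free supersoluble groups. Bastos and Viswanathan \cite{BV} showed that $\Q(G)$ detects whether a torsion-free abelian group $G$ is free, and Rickard \cite{RicMO} asked whether it determines $G$. The best results we know are the following two theorems of Lin and Wang.

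\begin{itemize}
\item For torsion-free abelian groups, $\Q(G)\cong\Q(H)$ implies $G\cong H$ \cite{LW1}. That paper shows that its key freeness theorem is false in positive characteristic, and leaves reconstruction in that case open.
\item If $\operatorname{char}k=0$ and $G,H$ are torsion-free hypercentral, then $k(G)\cong_k k(H)$ implies $G\cong H$ \cite{LW2}. The proof extends to orderable groups with Ore group algebras in which every nontrivial normal subgroup meets the centre nontrivially.
\end{itemize}

\subsection*{New results}

A \emph{frame} of a field extension $K/k$ is a torsion-free subgroup $G\le K^\times$ that is linearly independent over $k$ and generates $K$ as a field over $k$. In other words, $K=k(G)$.

\begin{main}\label{A}
Let $k$ be any field and let $G,H$ be frames of $K/k$. There is a subgroup $F$ with $k^\times\le F\le K^\times$ and
\[
K^\times=G\times F=H\times F .
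\]
Consequently, for every field $k$ and all torsion-free abelian groups $G,H$,
\[
k(G)\cong_k k(H)\iff G\cong H .
\]
\end{main}

\begin{main}\label{B}
Let $k$ be any field, $G$ a torsion-free group and $H$ an ordered group. Assume one of the following.
\begin{enumerate}
\item[(a)] Every finitely generated subgroup of $G$ is polycyclic.
\item[(b)] $\operatorname{char}k=0$ and every finitely generated subgroup of $G$ is soluble of finite Pr\"ufer rank.
\item[(c)] $G$ is orderable, $k[G]$ and $k[H]$ are Ore domains, and every nontrivial normal subgroup of $G$ meets $Z(G)$ nontrivially.
\end{enumerate}
If $\varphi:k(G)\to k(H)$ is a $k$-algebra isomorphism, then $G\cong H$. More precisely, there is a group retraction $\rho:k(H)^\times\to H$, trivial on $k^\times$, such that $\rho\varphi$ maps $G$ isomorphically onto $H$.
\end{main}

Theorem~\ref{A} settles the problem left open in \cite{LW1}. Case (c) of Theorem~\ref{B} removes the characteristic hypothesis from the reconstruction theorems of \cite{LW2}. Cases (a) and (b) go beyond \cite{LW2} even for $k=\Q$. They assume nothing about $H$ except orderability, and they include groups with trivial centre, such as:
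\begin{itemize}
\item the locally nilpotent group $\bigcup_n \mathrm{UT}_n(\Z)$ of finitary unitriangular matrices;
\item the orderable polycyclic group $\Z^2\rtimes\Z$ defined by the matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$;
\item in case (b), the Baumslag--Solitar groups $BS(1,n)$ with $n\ge2$.
\end{itemize}
Over finite fields, number fields and algebraically closed fields we also obtain reconstruction from abstract ring isomorphisms (Corollary~\ref{abstract}).

\subsection*{Method and credit}

The proof in \cite{LW1} splits off the intersection of two frames. In characteristic $p$ this is impossible in general. Let $B$ be a free abelian group with a surjection $\chi:B\to\Z[1/p]$, and put
\[
G=\{t^rX^b\},\qquad H=\{t^r(1+t)^{\chi(b)}X^b\}\qquad(r\in\Z[1/p],\ b\in B).
\]
These are frames of $\F_p(\Z[1/p]\oplus B)$, and their intersection is $\Z[1/p]\oplus\ker\chi$. It is not a summand of $G$, because a complement would be $p$-divisible and so would lie in $\Z[1/p]$.

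We instead work first in the largest perfect subfield. An isomorphism between the $p$-divisible parts of $G$ and $H$ need not extend to $G$ and $H$, but we show that a common complement does extend. For Theorem~\ref{B}, the trace on $k((H))$ replaces the hypothesis on normal subgroups used in \cite{LW2}.

Section~2 refines the factorization method of \cite{LW1}, which goes back to May \cite{May}. The comparison of valuations with transcendence degrees in Lemma~\ref{balance} is a version of the argument in \cite[\S\S2--3]{LW2}. Proposition~\ref{free} is closely related to the weight-preserving isomorphism theorem proved there in characteristic zero. The lowest-coset map of Section~6 is also used in \cite{LW2}. Section~3 is in the spirit of the stacked bases theorems of Hill and Megibben \cite{HM} and, in finite rank, of the determinant invariant of Reichstein and Youssin \cite{RY}. No theorem from these papers is assumed below.

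\subsection*{Conventions for Sections 2--4}

Let $p$ be the characteristic exponent of $k$, so that $p=1$ in characteristic zero. We write $U=K^\times/k^\times$ additively and identify a frame with its image in $U$. Intersections of frames are taken in $U$. For $V\le U$, let $k(V)$ be the subfield generated over $k$ by representatives of the elements of $V$. If a frame decomposes as $G=G'\oplus G''$, then $G''$ is a frame of $K/k(G')$, as one sees by clearing denominators. We freely use the fact that submodules of free modules over a principal ideal domain are free. ``Countable'' includes finite.

\section{The multiplicative group of a group field}

\begin{proposition}\label{structure}
Let $k$ be algebraically closed and let $G$ be a frame of $K/k$. Put $G_0=\bigcap_n p^nG$ and $U_0=\bigcap_n p^nU$. Then
\[
U=G\oplus P\oplus E,\qquad U_0=G_0\oplus P=k(G_0)^\times/k^\times,
\]
where $P$ is a free $\Z[1/p]$-module and $E$ is a free abelian group. If $G=G_0$, then $E=0$.
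\end{proposition}

\begin{proof}
Since $G$ is torsion-free, $G_0$ is pure and $p$-divisible. Write monomials as $X^g$ and fix an order on $G$. Call an element of $k[G]$ \emph{normalized} if its lowest term is $1$. Every nonzero element is uniquely $cX^g$ times a normalized one. Hence $U=G\oplus N$, where $N$ is the group generated by the normalized elements.

Choose a free subgroup $L\le G$ with $G/L$ torsion. By a \emph{lattice} we mean a subgroup $L'\le G$ containing $L$ with finite index. A lattice is free, so $k[L']$ is a unique factorization domain. The lattices form a directed family with union $G$.

\medskip\noindent
\emph{Claim. Let $L'\le L''$ be lattices. Each normalized prime $\sigma$ of $k[L'']$ divides exactly one normalized prime $\pi$ of $k[L']$. Moreover $\pi=\theta^q$, where $\theta$ is a product of distinct normalized primes of $k[L'']$ and $q$ is a power of $p$.}

\medskip
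The finite group $T=\Hom(L''/L',k^\times)$ acts by $X^g\mapsto\chi(g)X^g$ and permutes the normalized primes of $k[L'']$. Let $\theta$ be the product of the distinct conjugates of $\sigma$. It is $T$-invariant, so every element of its support has $p$-power order modulo $L'$. Thus $\theta^{q'}\in k[L']$ for some power $q'$ of $p$.

Each normalized prime factor of $\theta^{q'}$ in $k[L']$ is $T$-invariant and is a product of conjugates of $\sigma$. It is therefore a power of $\theta$. Distinct normalized primes of $k[L']$ have no common positive power, so there is only one such factor $\pi$. Then $\theta^{q'}=\pi^j$ and $\pi=\theta^q$ with $qj=q'$.

If $\sigma$ divides a normalized prime $\pi'$ of $k[L']$, then $\theta\mid\pi'$ by invariance. So $\pi\mid(\pi')^q$ in $k[L'']$. Taking degree-zero components for the grading by $L''/L'$ gives the same divisibility in $k[L']$. Hence $\pi'=\pi$, proving the claim.

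\medskip
For a normalized prime $\pi$ of $k[L]$, let $N_\pi$ be the group generated by its normalized divisors in $k[G]$. The claim and unique factorization in each $k[L']$ give
\[
N=\bigoplus_\pi N_\pi .
\]

Fix $\pi$, and let $S$ be the smallest pure subgroup of $G$ containing $\supp\pi$. It is countable. The ring $k[G]$ is graded by the orderable group $G/S$, and $\pi$ is homogeneous. Comparing highest and lowest components shows that every divisor of $\pi$ is homogeneous. Hence every normalized divisor lies in $k[S]$.

Choose lattices $L=L_0\le L_1\le\cdots$ with union $L+S$. Then $N_\pi=\bigcup_nN_n$, where $N_n$ is free abelian on the normalized primes of $k[L_n]$ dividing $\pi$. By the claim, $\pi=\theta_n^{q_n}$ with $\theta_n$ square-free in $k[L_n]$ and $q_n$ a power of $p$. Apply the claim to $L_n\le L_{n+1}$ and compare multiplicities in $\pi$. In additive notation, each basis element of $N_n$ is $q_{n+1}/q_n$ times the sum of a nonempty set of basis elements of $N_{n+1}$. These sets are disjoint, so the sums form part of a basis of $N_{n+1}$. Therefore:
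\begin{enumerate}
\item[(i)] $N_n\otimes\Z[1/p]\to N_{n+1}\otimes\Z[1/p]$ is split injective with free cokernel;
\item[(ii)] $q_n\mid q_{n+1}$, and if $q_n=q_{n+1}$ then $N_n\to N_{n+1}$ is split injective with free cokernel.
\end{enumerate}

Suppose $\supp\pi\not\subseteq G_0$. Since $\supp\pi\subseteq q_nG$ for all $n$, the $q_n$ are bounded. By (ii), $N_\pi$ is free abelian. Let $E$ be the sum of these $N_\pi$.

Suppose $\supp\pi\subseteq G_0$. Then $S\le G_0$, so every normalized divisor of $\pi$ has a normalized $p$-th root in $k[G_0]$. This root again divides $\pi$. Thus $N_\pi=N_\pi\otimes\Z[1/p]$, which is a free $\Z[1/p]$-module by (i). Let $P$ be the sum of these $N_\pi$.

Now $U=G\oplus P\oplus E$, and hence $U_0=G_0\oplus P\subseteq k(G_0)^\times/k^\times$. The reverse inclusion holds because $k(G_0)$ is perfect.
\end{proof}

\section{Common complements in free modules}

Let $R$ be $\Z$ or $\Z[1/p]$. In this section and the next, $\ell$ ranges over the rational primes that are not invertible in $R$. An element of a free $R$-module $Y$ is \emph{primitive} if it lies in no $\ell Y$; equivalently, it generates a nonzero direct summand. Every nonzero element is a multiple of a primitive one.

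\begin{lemma}\label{primitive}
Let $Y$ be a free $R$-module, $Y'\le Y$ a submodule of rank at least $2$, and $y\in Y$. If $y+Y'\not\subseteq\ell Y$ for every $\ell$, then $y+Y'$ contains a primitive element.
\end{lemma}

\begin{proof}
Choose independent $z,z'\in Y'$, and let $S$ be the finite set of $\ell$ with $z\in\ell Y$. By the Chinese remainder theorem, some $y'\in y+Y'$ lies outside $\ell Y$ for all $\ell\in S$. Adding $(\prod_{\ell\in S}\ell)z'$ if necessary, we may assume that $y'$ and $z$ are independent. They then remain independent modulo $\ell$ for all $\ell$ outside a finite set $S'$.

Choose an integer $t$ such that, for each $\ell\in S'$, we have $t\equiv0\pmod\ell$ if $y'\notin\ell Y$ and $t\equiv1\pmod\ell$ otherwise. In the second case $z\notin\ell Y$. Hence $y'+tz$ is primitive.
\end{proof}

For direct summands $A,B$ of a free $R$-module $W$, put
\[
r(A,B)=\rank\frac{A+B}{B},\qquad
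d_\ell(A,B)=\dim_{\F_\ell}\frac{A+B+\ell W}{B+\ell W},
\]
with values in $\{0,1,2,\dots,\infty\}$. These numbers do not change if $W$ is replaced by a direct summand containing $A+B$. Call $(A,B)$ \emph{balanced} if $r(A,B)=r(B,A)$ and $d_\ell(A,B)=d_\ell(B,A)$ for all $\ell$.

\begin{lemma}\label{step}
Let $(A,B)$ be balanced with $r(A,B)\ge2$, and let $u\in W$ be primitive modulo $A$. Then some $f\in u+A$ is primitive modulo $B$. The pair $(A\oplus Rf,B\oplus Rf)$ is a balanced pair of summands, and its value of $r$ is at least $r(A,B)-1$.
\end{lemma}

\begin{proof}
Suppose $u+A\subseteq B+\ell W$. Then $A\subseteq B+\ell W$, so $d_\ell(B,A)=d_\ell(A,B)=0$. Hence $u\in B+\ell W\subseteq A+\ell W$, contrary to primitivity. Lemma~\ref{primitive}, applied to $(A+B)/B\le W/B$, now supplies $f$.

Since $f$ is primitive modulo both $A$ and $B$, the enlarged modules are summands. Adjoining $f$ lowers both $d_\ell(A,B)$ and $d_\ell(B,A)$ by one if $f\in A+B+\ell W$, and otherwise changes neither; here $\infty-1=\infty$. The same dimension count in $W\otimes\Q$ applies to $r$.
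\end{proof}

\begin{proposition}\label{linear}
Let $W$ be free of countable rank, and let $(A,B)$ be a balanced pair of summands with $d_\ell(A,B)>0$ for all $\ell$. Then $A$ and $B$ have a common complement in $W$.
\end{proposition}

\begin{proof}
Put $r=r(A,B)$. Suppose first that $r=\infty$, and enumerate $W$ as $w_1,w_2,\dots$. Lemma~\ref{step} can be applied any finite number of times, with the two summands in either order. At stage $n$, if $w_n$ is not in the current first summand, write its class as a multiple of a primitive class and apply the lemma. Then do the same for the second summand. We obtain $F_1\le F_2\le\cdots$ with
\[
A\cap F_n=B\cap F_n=0,\qquad w_n\in(A+F_n)\cap(B+F_n).
\]
The union of the $F_n$ is a common complement.

Now let $r$ be finite. The hypothesis on $d_\ell$ gives $r\ge1$. Let $W'$ be the pure closure of $A+B$. Then $W'/A$ is a pure submodule of finite rank in the free module $W/A$, hence a summand. So $W/W'$ is free, and we may assume $W=W'$. Now $W/A$ and $W/B$ are free of rank $r$.

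By the elementary divisor theorem, there are $u_1,\dots,u_r\in W$ forming a basis modulo $A$, such that the $n_iu_i$ form a basis of $(A+B)/A$ and $n_r$ divides every $n_i$. If some $\ell$ divided $n_r$, then $d_\ell(B,A)$ would be zero. So $n_r$ is a unit and $u_r\in A+B$.

Apply Lemma~\ref{step} successively to $u_1,\dots,u_{r-1}$. This is possible because the value of $r$ before the $i$-th application is at least $r-i+1\ge2$. We obtain summands $A'=A\oplus F'$ and $B'=B\oplus F'$ of corank one, with $u_1,\dots,u_{r-1}\in A'$. Hence $A'+B'=W$. Choose $a\in A'$ generating $W/B'$ and $b\in B'$ generating $W/A'$. Then $F'\oplus R(a+b)$ is a common complement of $A$ and $B$.
\end{proof}

\section{Proof of Theorem~\ref{A}}

Call $(k,R)$ \emph{admissible} if $R=\Z$, or if $k$ is perfect and $R=\Z[1/p]$. Suppose $(k,R)$ is admissible and a frame $G$ of $K/k$ is an $R$-module. Then $(K,R)$ is admissible and $U$ is an $R$-module.

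If moreover $G$ is free over $R$, then so are $U/G$ and $U$. For $R=\Z$ this is unique factorization in a Laurent polynomial ring. For $R=\Z[1/p]$, write $G=L\otimes R$ with $L$ free abelian. Then $K$ is the perfect closure of $k(L)$, so $U=(k(L)^\times/k^\times)\otimes R$, and the assertion follows from the first case.

\subsection*{Free frames}

\begin{lemma}\label{balance}
Let $(k,R)$ be admissible, and let $G,H$ be frames of $K/k$ that are free $R$-modules. Then $(G,H)$ is balanced in $U$. If $d_\ell(G,H)=0$ for some $\ell$, then $G$ and $H$ have a common complement in $U$.
\end{lemma}

\begin{proof}
Put $M=G\cap H$. The module $G/M$ embeds in $U/H$, so it is free. A complement of $M$ in $G$ is a frame of $K/k(M)$. Hence $r(G,H)=\trdeg_{k(M)}K$, and this expression is symmetric in $G$ and $H$.

Order $H$. The lowest exponent defines a valuation on $K=k(H)$, and hence an $R$-linear retraction $v:U\to H$. If $v$ is injective on a subgroup $G'\le G$, the terms of any nonzero element of $k[G']$ have distinct values. In that case
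\begin{equation}\label{values}
v\bigl(k(G')^\times\bigr)=v(G').
\end{equation}

Fix $\ell$, and let bars denote images in $U/\ell U$. Since $G$ and $H$ are summands, $\bar G=G/\ell G$ and $\bar H=H/\ell H$. Put $I=\bar G\cap\bar H$, and suppose that $d=d_\ell(G,H)=\dim\bar G/I$ is finite.

Lift the surjection $G\to\bar G/I\cong\F_\ell^d$ to a homomorphism $G\to R^d$, with kernel $G'$. Its image is free of rank $d$. So $G'$ is a summand of $G$ of corank $d$, and $G'/\ell G'=I$ by comparison of codimensions. Also $\trdeg_{k(G')}K=d$.

The map induced by $v$ modulo $\ell$ is the identity on $\bar H$. Therefore $v$ induces an injection $G'/\ell G'\to H/\ell H$ with image $I$. This has three consequences.
\begin{itemize}
\item $v$ is injective on $G'$. Otherwise, dividing by a power of $\ell$ in the free module $G'$ would give an element of $\ker v$ in $G'\setminus\ell G'$.
\item $Q=H/v(G')$ has no $\ell$-torsion. Indeed, $\ell h=v(g)$ with $g\in G'$ forces $g\in\ell G'$.
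\item $Q/\ell Q=\bar H/I$.
\end{itemize}

Let $h_1,\dots,h_m\in H$ be independent in $Q/\ell Q$. They are $\Z$-independent in $Q$, because any relation can be divided by the largest power of $\ell$ dividing all its coefficients. By \eqref{values}, distinct monomials in the field elements $h_i$ have values in distinct cosets of $v(k(G')^\times)$. So the $h_i$ are algebraically independent over $k(G')$, and $m\le d$. Thus $d_\ell(H,G)\le d_\ell(G,H)$ whenever the right side is finite. Symmetry gives equality in all cases.

If $d=0$, then $G'=G$. So $v$ is injective on $G$, and $v(G)=v(K^\times)=H$ by \eqref{values}. Hence $\ker v$ is a common complement.
\end{proof}

\begin{proposition}\label{free}
Let $(k,R)$ be admissible. Any two frames $G,H$ of $K/k$ that are free $R$-modules have a common complement in $U$.
\end{proposition}

\begin{proof}
If both have countable rank, then $G+H$ lies in a countable-rank summand $W$ of the free module $U$. Either some $d_\ell(G,H)$ vanishes and Lemma~\ref{balance} gives the result, or that lemma and Proposition~\ref{linear} give a common complement in $W$. In the second case, add a complement of $W$ in $U$.

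In general, choose $R$-bases $X$ of $G$ and $Y$ of $H$. Call a pair $X'\subseteq X$, $Y'\subseteq Y$ \emph{closed} if $k(RX')=k(RY')$. Each element of $K$ involves only finitely many elements of either basis. So alternately enlarging the two subsets, countably many times, puts any given basis element into a countable closed pair. Unions of closed pairs are closed. Hence there is a continuous increasing chain $(X_\alpha,Y_\alpha)_{\alpha\le\kappa}$ of closed pairs from $(\varnothing,\varnothing)$ to $(X,Y)$, with countable successive differences. Put
\[
K_\alpha=k(RX_\alpha),\quad V_\alpha=K_\alpha^\times/k^\times,\quad
A_\alpha=R(X_{\alpha+1}\setminus X_\alpha),\quad B_\alpha=R(Y_{\alpha+1}\setminus Y_\alpha).
\]
The pair $(K_\alpha,R)$ is admissible, and $A_\alpha,B_\alpha$ are free frames of $K_{\alpha+1}/K_\alpha$ of countable rank. They have a common complement in $V_{\alpha+1}/V_\alpha$. This complement is free, so it lifts to a submodule $F_\alpha$ with
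\[
V_{\alpha+1}=V_\alpha\oplus A_\alpha\oplus F_\alpha=V_\alpha\oplus B_\alpha\oplus F_\alpha .
\]
The chain $(V_\alpha)$ is continuous and runs from $0$ to $U$. By transfinite induction, $\bigoplus_{\alpha<\kappa}F_\alpha$ is a common complement of $G=\bigoplus A_\alpha$ and $H=\bigoplus B_\alpha$.
\end{proof}

\subsection*{Arbitrary frames}

\begin{lemma}\label{extend}
Let $(k,R)$ be admissible, and let $G,H$ be frames of $K/k$ that are $R$-modules. Let $V\le U$ be an $R$-submodule such that
\begin{enumerate}
\item[(i)] $U/(V+G)$ and $U/(V+H)$ are free $R$-modules;
\item[(ii)] $(V+G)\cap(V+H)=V$;
\item[(iii)] $k(G\cap V)=k(V)=k(H\cap V)$;
\item[(iv)] $G\cap V$ and $H\cap V$ have a common complement $F'$ in $V$.
\end{enumerate}
Then $G$ and $H$ have a common complement in $U$.
\end{lemma}

\begin{proof}
By (ii), $G/(G\cap V)$ embeds in $U/(V+H)$, so it is free by (i). Thus $G=(G\cap V)\oplus A$ with $A$ free, and likewise $H=(H\cap V)\oplus B$ with $B$ free. By (iii), $(k(V),R)$ is admissible and $A,B$ are frames of $K/k(V)$.

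Proposition~\ref{free} gives a common complement of $A$ and $B$ in $K^\times/k(V)^\times$. Its preimage $W\le U$ contains $V$ and satisfies $U=A\oplus W=B\oplus W$. The module $W/V\cong U/(V+A)=U/(V+G)$ is free, so $W=V\oplus F''$ for some $F''$. Then $F'\oplus F''$ is a common complement of $G$ and $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The ring $\bar K=K\otimes_k\bar k$ is a localization of the domain $\bar k[G]$ and is algebraic over $K$. So it is a field, and $G,H$ are frames of $\bar K/\bar k$. If $\bar F\supseteq\bar k^\times$ is a common complement in $\bar K^\times$, then $\bar F\cap K^\times$ is one in $K^\times$. We may therefore assume that $k$ is algebraically closed. It suffices to find a common complement in $U$ and take its preimage.

\emph{Step 1: $G$ and $H$ are $p$-divisible.} Apply Lemma~\ref{extend} with $R=\Z[1/p]$ and $V=G\cap H$. Condition (i) follows from Proposition~\ref{structure}, and the other three are immediate.

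\emph{Step 2: the general case.} The subgroup $U_0=\bigcap_np^nU$ does not depend on a frame. By Proposition~\ref{structure},
\[
k(G_0)^\times/k^\times=U_0=k(H_0)^\times/k^\times .
\]
So $G_0$ and $H_0$ are $p$-divisible frames of the same field. Step 1 gives $U_0=G_0\oplus F'=H_0\oplus F'$.

We apply Lemma~\ref{extend} with $R=\Z$ and
\[
V=(U_0+G)\cap(U_0+H).
\]
We have $V+G=U_0+G$ and $V+H=U_0+H$. This gives (ii). It also gives (i), since $U/(U_0+G)$ is isomorphic to the free group $E$ of Proposition~\ref{structure}, and similarly for $H$.

By the modular law, $V=U_0+(G\cap V)$. Since $k(U_0)=k(G_0)$ and $G_0\le G\cap V$, we obtain
\[
k(V)=k(G\cap V),\qquad V=F'+(G\cap V).
\]
The sum is direct because $F'\cap G=F'\cap U_0\cap G=F'\cap G_0=0$. The same statements hold for $H$. This proves (iii) and (iv), so a common complement exists.

Finally, a $k$-isomorphism $k(G)\to k(H)$ makes $G$ and $H$ frames of one field, and then $G\cong K^\times/F\cong H$. The converse is clear.
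\end{proof}

\section{A trace obstruction in Malcev--Neumann rings}

From now on groups are multiplicative. Let $H$ be an ordered group and $\DD=k((H))$. The map $v(x)=\min\supp x$ is a homomorphism $\DD^\times\to H$. Its kernel is $k^\times\times(1+\mm)$, where $\mm$ consists of $0$ and the elements with $v(x)>1$. We use two observations.

\begin{itemize}
\item[(T)] \emph{No element of $\ker v$ has the form $bub^{-1}-u$ with $b\in\DD^\times$ and $u\in\DD$.}

Let $\tau(x)$ be the coefficient of the identity in $x$. Then $\tau(xy)=\sum_hx_hy_{h^{-1}}=\tau(yx)$, the sum being finite. Hence $\tau(bub^{-1}-u)=0$, whereas $\tau$ does not vanish anywhere on $\ker v$.

\item[(L)] \emph{If $v(x)$ has a finite orbit under conjugation by $v(b)$, then $x$ and $bxb^{-1}$ have the same lowest term.}

Conjugation by $b$ changes a lowest term $ch$ into $c\,v(b)hv(b)^{-1}$, and an order-preserving permutation of a finite set is trivial.
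\end{itemize}

\begin{lemma}\label{engel}
Let $a\in\ker v$ and $b\in\DD^\times$. If $z=bab^{-1}a^{-1}$ commutes with $b$, then $z=1$.
\end{lemma}

\begin{proof}
Otherwise put $u=(z-1)^{-1}a$. Then $bub^{-1}-u=(z-1)^{-1}(za-a)=a$, contradicting (T).
\end{proof}

\begin{lemma}\label{abelian}
Let $A\le\ker v$ be an abelian subgroup normalized by $b\in\DD^\times$. Suppose that $A$ is finitely generated, or that $\operatorname{char}k=0$ and $A$ has finite torsion-free rank. Then $b$ centralizes $A$.
\end{lemma}

\begin{proof}
Scalars are central, so we may replace $A$ by its projection to $1+\mm$. For $a\ne1$ in $A$, put $\nu(a)=v(a-1)$. If $\nu(a)<\nu(a')$, then $\nu(aa')=\nu(a)$. If $n\ne0$ in $k$, then $a^n\neq1$ and $\nu(a^n)=\nu(a)$. For each $h\in H$, the elements with $\nu\ge h$ form a subgroup together with $1$.

\medskip
\emph{Characteristic zero.} Elements with distinct values of $\nu$ are multiplicatively independent. So $\nu$ takes only finitely many values on $A\setminus\{1\}$, and conjugation by $v(b)$ permutes them. Put $\delta(a)=bab^{-1}a^{-1}$. By (L) applied to $a-1$, either $\delta(a)=1$ or $\nu(\delta(a))>\nu(a)$. Hence some iterate of $\delta$ is trivial on $A$. By Lemma~\ref{engel}, $\delta(\delta(a))=1$ implies $\delta(a)=1$. So $\delta$ itself is trivial.

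\medskip
\emph{Characteristic $p>0$.} Let $L$ be the commutative subfield of $\DD$ generated by $k$ and $A$. Since $(1+x)^p=1+x^p$, the group $A$ has no $p$-torsion, and so is torsion-free. Put $q=p^2$. Some power $b^n$, $n\ge1$, acts trivially on the finite group $A/A^q$. Let $\sigma$ be the automorphism of $L$ induced by $b^n$. There is then an endomorphism $\beta$ of $A$ with
\[
\sigma(a)=a\,\beta(a)^q\qquad(a\in A).
\]

Suppose $\beta(A)\ne1$. As $\beta(A)$ is finitely generated, $\nu$ attains a minimum $h>1$ on $\beta(A)\setminus\{1\}$, say at $\beta(a)$. Put $x=\beta(a)-1$ and $y=\beta(\beta(a))-1$. Then $v(x)=h$, and either $y=0$ or $v(y)\ge h$. From $\sigma(1+x)=(1+x)(1+y)^q$ we get
\[
\sigma(x)=x+(1+x)y^q .
\]
Also $\sigma(a)=a(1+x)^q$. For $u=ax^{-q}$, it follows that
\[
\sigma(u)-u=a\left(\frac{1+x}{\sigma(x)}-\frac1x\right)^{q}
=a\left(\frac{x^2-(1+x)y^q}{x\,\sigma(x)}\right)^{q}.
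\]
Since $q>2$, the numerator and denominator of the last fraction both have value $h^2$. So $\sigma(u)-u\in\ker v$, contradicting (T). Hence $b^n$ centralizes $L$.

If $b$ does not centralize $L$, some power of $b$ induces an automorphism $\psi$ of $L$ of prime order $m$. If $m=p$, then $1$ has trace zero in the cyclic extension $L/L^\psi$. The additive form of Hilbert's Theorem 90 gives $1=\psi(u)-u$ for some $u\in L$, contradicting (T). If $m\ne p$, choose $x=\psi(u)-u\ne0$ with $u\in L$. Then $\sum_{i=0}^{m-1}\psi^i(x)=0$. By (L), the $m$ summands have the same lowest term. This is impossible because $m\ne0$ in $k$.
\end{proof}

\begin{proposition}\label{central}
Let $P\le\DD^\times$ be polycyclic, or let $\operatorname{char}k=0$ and $P$ be soluble of finite Pr\"ufer rank. Then $P\cap\ker v$ is central in $P$.
\end{proposition}

\begin{proof}
Otherwise let $A$ be the last term of the derived series of $P\cap\ker v$ that is not central in $P$. Commutators of elements of $A$ are central, so $A$ is abelian by Lemma~\ref{engel}. It is normal in $P$, so it is central by Lemma~\ref{abelian}. This is a contradiction.
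\end{proof}

\section{Proof of Theorem~\ref{B}}

We need two known facts, and include their proofs. For the first, compare \cite[Proposition~7.2]{LW2}. The second is classical; see \cite{KK,BMR}.

\begin{lemma}\label{centre}
If $H$ is orderable and $k[H]$ is an Ore domain, then the centre of $k(H)$ is $k(Z(H))$.
\end{lemma}

\begin{proof}
Put $Z=Z(H)$ and expand a central element $x$ in $k((H))$. Conjugation by any $h\in H$ is an order automorphism of the well-ordered set $\supp x$, so it is the identity there. Thus $\supp x\subseteq Z$. Write $xb=a$ with $a,b\in k[H]$ and $b\ne0$. Restricting to a coset $Zt$ that meets $\supp b$ gives $xb_0t=a_0t$, with $a_0,b_0\in k[Z]$ and $b_0\ne0$. So $x\in k(Z)$. The other inclusion is clear.
\end{proof}

\begin{lemma}\label{quotient}
If $H$ is orderable, so is $H/Z(H)$.
\end{lemma}

\begin{proof}
Roots are unique in $H$, so $Z(H)$ is isolated, that is, closed under taking roots. The isolated central subgroups $Z$ of finite rank form a directed family with union $Z(H)$. So $H/Z(H)$ embeds in an ultraproduct of the groups $H/Z$, and it suffices to order these. By induction on the rank, we may assume that $Z$ has rank one.

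Order $H$ and choose $z\in Z$ with $z>1$. The convex hull $B$ of $\langle z\rangle$ is a normal subgroup, and $H/B$ is ordered. By H\"older's theorem there is a unique monotone homomorphism $\lambda:B\to\mathbb R$ with $\lambda(z)=1$. By uniqueness it is invariant under conjugation by $H$. Put $I=\lambda^{-1}(\Q)\supseteq Z$. Then $B/I$ is torsion-free and central in $H/I$, so $H/I$ is orderable. It remains to find an $H$-invariant order on $I/Z$.

For $h\in I$ with $\lambda(h)=m/n$ and $n>0$, declare $hZ$ positive if $h^n>z^m$. This depends neither on the fraction nor on the representative, and it is invariant under conjugation. Equality $h^n=z^m$ holds exactly when $h\in Z$. So for $h\notin Z$, exactly one of $hZ$ and $h^{-1}Z$ is positive. Finally, products of positive elements are positive, by taking a common denominator $n$ and using the inequality $(gh)^n\ge\min(g^nh^n,h^ng^n)$, which holds in every ordered group.
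\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Use $\varphi$ to identify $D=k(G)=k(H)$. Let $C$ be the centre of $D$ and put $\Gamma=C^\times G$. Given an order on $H$ and an embedding $D\subseteq k((H))$ extending that of $k[H]$, consider the condition
\begin{equation}\label{kernel}
\Gamma\cap\ker v\subseteq C^\times .
\end{equation}
It implies
\begin{equation}\label{onto}
v(\Gamma)=H .
\end{equation}
Indeed, after collecting terms, a nonzero element of $k[G]$ is a sum of elements of $\Gamma$ lying in distinct cosets of $C^\times$. By \eqref{kernel} these have distinct values, so the value of the sum lies in $v(\Gamma)$. Taking fractions gives $H=v(D^\times)=v(\Gamma)$.

\medskip
\emph{Step 1: in cases (a) and (b), \eqref{kernel} holds for every such embedding.} Let $a\in\Gamma\cap\ker v$ and $g\in G$. The group $\langle a,g\rangle$ lies in $C_1G_1$ for some finitely generated $C_1\le C^\times$ and $G_1\le G$. The latter group is a quotient of $C_1\times G_1$. So Proposition~\ref{central} applies to $\langle a,g\rangle$, and $a$ commutes with $g$. As $g$ is arbitrary, $a\in C$.

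In these cases \eqref{onto} shows that $H$ is locally soluble, so $k[H]$ is an Ore domain. Also $G\cap\ker v$ is torsion-free and central, and the quotient of $G$ by it embeds in $H$. So $G$ is orderable.

Thus in all three cases $G$ and $H$ are orderable and have Ore group algebras. Lemma~\ref{centre} gives
\begin{equation}\label{C}
C=k(Z(G))=k(Z(H)).
\end{equation}

\medskip
\emph{Step 2: a retraction $w:D^\times\to C^\times H$.} Put $Z=Z(H)$. Order $H/Z$ by Lemma~\ref{quotient}, order $Z$, and give $H$ the lexicographic order in which $Z$ is convex. Since $k[H]$ is an Ore domain, $D$ embeds in $k((H))$ for this order. From now on $v$ refers to this embedding.

The domain $k[H]$ is graded by the ordered group $H/Z$. For $x\ne0$ in $k[H]$, let $w(x)\in C^\times H$ be its lowest homogeneous component. The map $w$ is multiplicative, so it extends to the group of fractions $D^\times$ of the Ore monoid $k[H]\setminus\{0\}$. It fixes $H$ and $k[Z]\setminus\{0\}$ pointwise, hence also $C^\times$. By the choice of order, $vw=v$. Moreover $v(C^\times)=Z$. It follows that
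\begin{equation}\label{coset}
w(x)\in C^\times v(x)\qquad(x\in D^\times).
\end{equation}

\medskip
\emph{Step 3: $w$ maps $\Gamma$ isomorphically onto $C^\times H$.} Put $N=\Gamma\cap\ker w$, so that $N\cap C^\times=1$. In cases (a) and (b), $N\subseteq\Gamma\cap\ker v\subseteq C^\times$ by Step 1, so $N=1$.

In case (c), the normal subgroup $N\cap G$ of $G$ meets $Z(G)$ trivially, so it is trivial. Then $[N,G]\subseteq N\cap G=1$. Thus $N\subseteq C^\times$, and again $N=1$. If $\gamma\in\Gamma\cap\ker v$, then $c=w(\gamma)$ lies in $C^\times$ by \eqref{coset}. Since $w(\gamma)=w(c)$, we get $\gamma=c$. So \eqref{kernel} holds in case (c) too.

In all cases, then, $w$ is injective on $\Gamma$ and \eqref{onto} holds. By \eqref{coset}, $w(\Gamma)=C^\times H$.

\medskip
\emph{Step 4: removing the centre.} By \eqref{C} and Theorem~\ref{A}, there is a subgroup $F\supseteq k^\times$ with
\[
C^\times=Z(G)\times F=Z(H)\times F .
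\]
Since $G\cap C^\times=Z(G)$ and $H\cap C^\times=Z(H)$, we have $\Gamma=G\times F$ and $C^\times H=H\times F$. The isomorphism $w:G\times F\to H\times F$ is the identity on $F$. Let $\rho$ be $w$ followed by the projection onto $H$. Then $\rho:D^\times\to H$ is a retraction, is trivial on $k^\times$, and maps $G$ isomorphically onto $H$.
\end{proof}

\section{Consequences and limits}

\begin{corollary}\label{abstract}
Let each of $k,k'$ be either algebraic over its prime field or algebraically closed. Let $G,H$ be orderable locally polycyclic groups, for example torsion-free locally nilpotent groups. Then $k(G)\cong k'(H)$ as rings if and only if $k\cong k'$ and $G\cong H$.
\end{corollary}

\begin{proof}
We describe $k$ intrinsically inside the centre $C=k(Z(G))$. Fix a prime $\ell\ne\operatorname{char}k$. Let $S$ be the set of $x\in C$ such that either $x$ is algebraic over the prime field, or both $x$ and $x+1$ are $\ell^n$-th powers in $C$ for every $n$. By hypothesis, $k\subseteq S$.

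By Proposition~\ref{structure}, an element of $\bar k(Z(G))$ that is an $\ell^n$-th power for every $n$ is a scalar multiple of a monomial. If $x$ and $x+1$ both have this form, then $x\in\bar k$. Hence $S\subseteq\bar k\cap C$. Comparing coefficients in an equation $xb=a$ with $a,b\in k[Z(G)]$ shows that $\bar k\cap C=k$. So $S=k$.

The same description applies to $k'$, so a ring isomorphism carries $k$ onto $k'$. Identify the two coefficient fields in this way and apply Theorem~\ref{B}. The converse is clear.
\end{proof}

Some hypothesis on the coefficient field is needed here, since $k=\Q(t_1,t_2,\dots)$ satisfies $k(\Z)\cong k$ as rings.

The stabilization theorem of \cite{LW1} also extends to every field. For torsion-free abelian $G,H$ and sets of indeterminates indexed by $I,J$, Theorem~\ref{A} gives
\[
k(G)(t_i:i\in I)\cong_k k(H)(u_j:j\in J)\iff G\oplus\Z^{(I)}\cong H\oplus\Z^{(J)} .
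\]
Rickard \cite{Ric} constructed a torsion-free abelian group $A$ with $A\cong A\oplus\Z^2$ and $A\not\cong A\oplus\Z$. For every $k$ as in Corollary~\ref{abstract}, such as $\F_q$, $\overline{\F}_p$ or $\mathbb C$, the field $K=k(A)$ therefore satisfies $K\cong K(x,y)$ and $K\not\cong K(x)$ as abstract fields.

\medskip
\emph{Orderability cannot be dropped}, as was already known from \cite{FSSS}. Here is an example valid over every field. Let $G=\langle x,y\rangle\rtimes\langle t\rangle\cong\Z^2\rtimes\Z$, where $t$ interchanges $x$ and $y$. Put $r=x+y$ and $s=x/y$. Then $k(x,y)=k(r,s)$, and $t$ fixes $r$ and inverts $s$. So $k(G)=k(H)$ for $H=\langle r,s\rangle\rtimes\langle t\rangle$. Both groups are torsion-free and polycyclic, but their abelianizations are $\Z^2$ and $\Z^2\oplus\Z/2$. Theorem~\ref{B} shows that in every counterexample among torsion-free locally polycyclic groups, \emph{neither} group is orderable.

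\medskip
We do not know whether reconstruction holds for all orderable groups, or whether case (b) of Theorem~\ref{B} holds in characteristic $p$. Lemma~\ref{abelian} does not extend to finite rank in that characteristic. If $H=\langle a,b\mid bab^{-1}=a^p\rangle$ with $a>1$, then $b$ normalizes the rank-one group $(1+a)^{\Z[1/p]}\le\ker v$ but does not centralize it.

\end{document}
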